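\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Gi}{\Gamma^{\rm int}}
\newcommand{\Ge}{\Gamma^{\rm ext}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
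\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Vorticity Distribution and Continuity of the Velocity]{Exact Vorticity Distribution and Continuity of the Velocity for Self-Similar Solutions with Shocks of the Isentropic Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-similar solutions, shock reflection, vortical singularity, renormalization, Lorentz spaces, continuity}

\begin{abstract}
Chen, Feldman, and Xiang proved that, in regular shock reflection and related two-dimensional Riemann problems for the isentropic Euler system, the velocity is not in $H^1$ in the subsonic domain. We determine the exact strength of this singularity. The gradient of the velocity belongs to no Lorentz space $L^{2,s}$ with $s<\infty$; for this, no smoothness near the shocks or the sonic arcs is needed. Under the hypotheses of Chen, Feldman, and Xiang, we compute the distribution function of the specific vorticity exactly, for every solution of bounded variation that is subsonic in this domain. If such a solution is in $W^{1,1}$, then the gradient of the velocity is in $L^{2,\infty}$, the density is in $H^1$, and the velocity is continuous up to the boundary. Thus the vortical singularity does not produce a discontinuity of the velocity. The proofs rest on a two-point form of Kelvin's theorem, which renormalizes the vorticity equation below the DiPerna--Lions threshold, and on a decay estimate away from the stagnation set.
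\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the singularity that a curved shock creates in a self-similar flow of an isentropic gas. The main examples are regular shock reflection by a wedge, Prandtl reflection, Lighthill diffraction, and the Riemann problem with four shocks. In each of them the solution is expected to consist of constant states outside a bounded domain $\Omega$ of the self-similar plane. The boundary of $\Omega$ is made of walls and of a part $\Gi$, formed by shocks and sonic arcs, through which the gas enters.

For potential flow, global solutions of the reflection problems were constructed by Chen--Feldman \cite{CF1,CF2}, Elling--Liu \cite{EL}, and Bae--Chen--Feldman \cite{BCF}. For the isentropic Euler system their existence is open, and they must be less regular. Let $\rho$ be the density, $\vv$ the pseudo-velocity, $\omega$ the vorticity, and $X=\omega/\rho$. Serre \cite{Serre} derived formally the identity
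\begin{equation}\label{serre}
\divg\big(\rho f(X)\vv\big)=\rho\big(Xf'(X)-2f(X)\big)
\end{equation}
and inferred from it that $\omega\notin L^2(\Omega)$. Chen--Feldman--Xiang \cite{CFX} justified \eqref{serre} under the assumption $\vv\in H^1(\Omega)$ and reached a contradiction. They thereby proved that $\vv\notin H^1(\Omega)$ for solutions that are bounded, stay away from vacuum, and are Lipschitz and $C^1$ near $\Gi$. Their argument gives no information on a solution that actually exists, since it uses a regularity that no solution has. They point out that their theorem allows a discontinuous velocity, and that it also allows $\vv\in W^{1,q}(\Omega)$ for some or all $q<2$.

We prove \eqref{serre} in a class large enough to contain the singularity, and obtain the following results.
\begin{enumerate}[\rm (1)]
\item \emph{Lower bound.} The gradient of $\vv$ is in no Lorentz space $L^{2,s}(\Omega)$ with $s<\infty$, and $|\nabla\vv|^2/\log(2+|\nabla\vv|)$ is not integrable. No smoothness of the solution near $\Gi$ and no subsonicity is required (Corollary \ref{cor:low}).
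\item \emph{Exact distribution.} Under the hypotheses of \cite{CFX}, suppose that $\vv\in W^{1,1}(\Omega)$, or that $\vv\in BV(\Omega)$ and the flow is subsonic. Then, for every $\lambda>0$,
\begin{equation}\label{law}
\int_{\{|X|>\lambda\}}\rho\dd\xxi=\frac12\int_{\Gi}\min\Big\{1,\frac{X^2}{\lambda^2}\Big\}\,\rho\,|\vv\cdot\nnu|\dd l .
\end{equation}
Vortex sheets are allowed; $\omega$ is then the absolutely continuous part of $\curl\vv$ (Theorem \ref{main1}).
\item \emph{Matching upper bound and continuity.} If, under the same hypotheses, the flow is subsonic and $\vv\in W^{1,1}(\Omega)$, then
\[
\nabla\vv\in L^{2,\infty}(\Omega),\qquad \rho\in H^1(\Omega),\qquad \vv\in C(\overline\Omega).
\]
It suffices that $\vv$ be in $W^{1,1}$ away from finitely many points (Theorem \ref{main2}).
\end{enumerate}
Thus, for subsonic flow, $W^{1,q}$ regularity for one $q\ge 1$ implies it for all $q<2$, and the range of Lorentz spaces in (1) is optimal. The continuity in (3) does not follow from an embedding, since $\xxi/|\xxi|$ has its gradient in $L^{2,\infty}$. It shows that a subsonic velocity of bounded variation can be discontinuous only if the measure $\curl\vv$ has a singular part.

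The commutator estimates of DiPerna--Lions \cite{DL}, on which \cite{CFX} relies, require $\omega\nabla\vv$ to be integrable. We avoid this product by following two nearby particles and using an exact identity for the difference of their Bernoulli functions. The passage to the variables $(\xxi,\zz)$ below is borrowed from Le Bris--Lions \cite{LBL}, and the elongated test function that handles the singular part of $D\vv$ is an idea of Ambrosio \cite{Am}. For (3), we combine the renormalized equation with classical estimates for Beltrami equations \cite{AIM} and an argument of Meyers \cite{Me}.

There is related work on transport by planar autonomous fields; see Bianchini--Gusev \cite{BG} and the references there. The lecture abstract \cite{Talk} announces existence, uniqueness, and stability of renormalized solutions of the vorticity transport equation in shock reflection. Our concern is to show that the curl of a given weak solution is renormalized. For the incompressible Euler equations with $(-a)$-homogeneous data, $0<a<1$, Choi \cite{Choi} constructed self-similar solutions with renormalized vorticity in $L^{2/(1+a),\infty}$; see also Hou--Qin--Song--Zhang \cite{HQSZ}. Riemann data have the scaling of the excluded endpoint $a=0$.

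Two questions remain open. We do not construct solutions of the Riemann problems. Also, we prove Serre's assertion $\curl\vv\notin L^2(\Omega)$ for subsonic solutions that are continuous or of bounded variation (Corollary \ref{cor:serre}), but not for solutions that are merely bounded.

Section \ref{sec:euler} collects the facts on shocks and on $BV$ solutions that we need. Section \ref{sec:low} introduces the framework and proves (1) and (2), and Section \ref{sec:cont} proves (3). Section \ref{sec:appl} contains the applications and an explicit example. Three elliptic estimates are proved in Appendix \ref{app}.

\section{The Isentropic Euler System and Shock-Free Solutions}\label{sec:euler}

\subsection{The self-similar system}
Let $\xxi=\mathbf{x}/t$, let $\uu$ be the velocity, and let $\vv=\uu-\xxi$. Self-similar solutions of the isentropic Euler system satisfy
\begin{equation}\label{euler}
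\divg(\rho\vv)+2\rho=0,\qquad \divg(\rho\vv\otimes\vv)+3\rho\vv+\nabla p=0,
\end{equation}
where $p=\rho^\gamma/\gamma$ and $\gamma>1$. The sound speed, the enthalpy, and the Bernoulli function are
\[
c=\rho^{\frac{\gamma-1}{2}},\qquad h=\frac{c^2}{\gamma-1},\qquad \Be=\frac12|\vv|^2+h .
\]
By a \emph{solution} in an open set we always mean a distributional solution of \eqref{euler} such that
\begin{equation}\label{bounds}
|\vv|\le C_0,\qquad C_0^{-1}\le\rho\le C_0
\end{equation}
for some constant $C_0$. No entropy inequality is used. System \eqref{euler} is invariant under translations, rotations, and reflections of the plane.

We write $\vv^\perp=(-v_2,v_1)$, $B_r(\xxi)$ for a disk, and $\Nb_r(A)$ for the open $r$-neighborhood of a set $A$. A function $g$ is in $L^{2,\infty}$ if $\lambda^2|\{|g|>\lambda\}|$ is bounded in $\lambda>0$. It is in $L^{2,s}$, $0<s<\infty$, if this quantity belongs to $L^{s/2}({\rm d}\lambda/\lambda)$. Thus $L^{2,2}=L^2$.

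\subsection{The Rankine--Hugoniot conditions}
Across a curve with unit normal $\nn$ and unit tangent $\ttau$, the one-sided values $(\rho^\pm,\vv^\pm)$ satisfy
\begin{equation}\label{RH}
[\rho\vv\cdot\nn]=0,\qquad [\rho(\vv\cdot\nn)\vv+p\nn]=\mathbf{0}.
\end{equation}
If $[\rho]=0$ and $[\vv]\ne\mathbf{0}$, then $\vv^\pm\cdot\nn=0$, and the curve is a vortex sheet. If $[\rho]\neq0$, the curve is a shock, and
\begin{equation}\label{shock}
(\rho\vv\cdot\nn)^2=\rho^+\rho^-\frac{[p]}{[\rho]}>0,\qquad [\vv\cdot\ttau]=0 .
\end{equation}
Since $p$ is convex, \eqref{shock} gives $|\vv\cdot\nn|>c$ on the side of lower density. It also gives
\begin{equation}\label{jumpB}
[\Be]=b(\rho^+),\qquad b(\rho):=h(\rho)-h(\rho^-)-\frac12\big(p(\rho)-p(\rho^-)\big)\Big(\frac1\rho+\frac1{\rho^-}\Big).
\end{equation}
For fixed $\rho^-$, the function $b$ is strictly decreasing. Indeed, for $\rho\neq\rho^-$,
\[
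2\rho^2b'(\rho)=\big(p(\rho)-p(\rho^-)-p'(\rho)(\rho-\rho^-)\big)-\frac{p'(\rho)}{\rho^-}(\rho-\rho^-)^2<0 .
\]

\subsection{Solutions of bounded variation}
For $g\in BV$ we write $Dg=\nabla g\dd\xxi+D^sg$, and $g^\pm$ for the one-sided approximate limits, which coincide off the jump set. We use the Vol'pert chain rule, approximate differentiability, and the trace theorems as in \cite[Chapter 3]{AFP}. We also use Alberti's theorem \cite{Al}: for a vector-valued $g\in BV$, the density of $D^sg$ with respect to $|D^sg|$ has rank one $|D^sg|$-a.e.

From now on, $\curl\vv$ denotes the distributional curl. For $\vv\in BV$, we let $\omega=\partial_1v_2-\partial_2v_1$ be computed from $\nabla\vv$, and put $X=\omega/\rho$.

\begin{definition}
A solution in a bounded open set $U$ is shock-free if $\vv\in BV(U)$ and $\rho\in W^{1,1}(U)$.
\end{definition}

\begin{lemma}\label{lem:BV}
Let $(\rho,\vv)$ be a solution in a bounded open set $U$, with $\vv\in BV(U)$.
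\begin{enumerate}[\rm (i)]
\item It is shock-free if $\vv\in W^{1,1}(U)$. It is also shock-free if the essential supremum of $|\vv|/c$ is less than $1$ on every compact subset of $U$.
\item If it is shock-free, then $D^s\vv=\bt\otimes\nn\,|D^s\vv|$, where $\bt$ and $\nn$ are orthogonal unit vectors and $\vv^\pm\cdot\nn=0$, $|D^s\vv|$-a.e. In particular, $\vv\in W^{1,1}(U)$ if $\curl\vv\in L^1(U)$.
\item If it is shock-free, then $\vv\ne\mathbf{0}$ a.e., and a.e.
\begin{equation}\label{pointwise}
(\vv\cdot\nabla)\vv=-\vv-\nabla h,\qquad \nabla\Be+\vv=-\omega\vv^\perp,\qquad \vv\cdot\nabla\Be=-|\vv|^2 .
\end{equation}
Moreover, if $H(\xxi)=\mathcal{H}(\xxi,\rho(\xxi),\vv(\xxi))$ with $\mathcal H$ of class $C^1$ and compactly supported in $U$ in its first variable, then
\begin{equation}\label{chain}
\int_U\rho\,(\vv\cdot\nabla H-2H)\dd\xxi=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
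For a mollification $v_i^\eps$ of $v_i$ we have $\divg(v_i^\eps\rho\vv)=\rho\vv\cdot\nabla v_i^\eps-2\rho v_i^\eps$. Letting $\eps\to0$ and using the momentum equation, we get $|Dp|\le C(|D\vv|+{\rm d}\xxi)$. Hence $\rho\in BV(U)$, and $\rho\in W^{1,1}(U)$ if $\vv\in W^{1,1}(U)$.

On the jump set, \eqref{RH} holds. By Alberti's theorem, the Cantor part of $D(\rho,\vv)$ has a density of the form $(\alpha,\ba)\otimes\nn$. By the chain rule, the Cantor parts of \eqref{euler} read
\begin{equation}\label{symbol}
\alpha\,\vv\cdot\nn+\rho\,\ba\cdot\nn=0,\qquad \rho(\vv\cdot\nn)\ba+c^2\alpha\,\nn=\mathbf{0}.
\end{equation}
These imply $(c^2-(\vv\cdot\nn)^2)\alpha=0$. In a subsonic flow we therefore have $\alpha=0$, and $\rho$ has no jumps because one side of a shock is supersonic. This proves (i).

If $D^s\rho=0$, then all jumps are vortex sheets, and \eqref{symbol} with $\alpha=0$ and $\ba\ne\mathbf 0$ gives $\ba\cdot\nn=\vv\cdot\nn=0$. This proves (ii); note that the singular part of $\curl\vv$ has total variation $|D^s\vv|$.

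The absolutely continuous parts of \eqref{euler} give \eqref{pointwise}. At almost every point of $\{\vv=\mathbf 0\}$ we have $\nabla\vv=0$, which is incompatible with the mass equation; so this set is null. Finally, by (ii) and the chain rule, the divergence of the compactly supported $BV$ field $\rho H\vv$ has no singular part. Its integral vanishes, which is \eqref{chain}.
\end{proof}

\section{Sharp Low Regularity of Self-Similar Solutions with Shocks}\label{sec:low}

Let $(\rho,\vv)$ be a solution in a bounded Lipschitz domain $\Omega$ with outer normal $\nnu$. The field $\rho\vv$ has a normal trace $j\in L^\infty(\partial\Omega)$, defined by
\[
\int_\Omega(\rho\vv\cdot\nabla\phi-2\rho\phi)\dd\xxi=\int_{\partial\Omega}j\phi\dd l\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\]
The following conditions are modeled on \cite[Definition 3.1 and Theorem 3.2]{CFX}. We list them separately because different results need different ones.

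\begin{definition}\label{def:frame}
We consider the following properties of $(\rho,\vv)$.
\begin{enumerate}[\rm ({A}1)]
\item No outflow: $j\le0$ on $\partial\Omega$.
\item A shock of variable strength: there are a relatively open $C^1$ arc $S\subset\partial\Omega$ and a constant state $(\rho^-,\vv^-)$, $\vv^-=\uu^--\xxi$, such that $\vv^-\cdot\nnu$ is not constant on $S$. The traces $(\rho^+,\vv^+)$ of $(\rho,\vv)$ on $S$ exist and satisfy \eqref{RH}, with $\rho^+\neq\rho^-$, a.e. on $S$.
\item Regular inflow and straight walls: $\partial\Omega$ is the disjoint union of a closed set $\Gi$ and a set $\Ge$ on which $j=0$. Near each point of $\Ge$, $\Omega$ coincides with a half-plane or, at finitely many corners, with a sector of angle in $(0,2\pi)\setminus\{\pi\}$. For some $\sigma_0>0$, $(\rho,\vv)$ is Lipschitz in $\overline\Omega\cap\Nb_{\sigma_0}(\Gi)$, and $C^1$ there except at finitely many points.
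\item Subsonic flow: with $\Gi$ as in {\rm (A3)}, for each $r>0$ there is $\kappa<1$ such that $|\vv|\le\kappa c$ a.e. in $\Omega\setminus\Nb_r(\Gi)$.
\end{enumerate}
A property holds away from a finite set if there is a finite set $\Sigma\subset\overline\Omega$ such that it holds in $\Omega\setminus\overline{\Nb_r(\Sigma)}$ for every $r>0$.
\end{definition}

\begin{theorem}[First Main Theorem]\label{main1}
Let $(\rho,\vv)$ satisfy {\rm (A1)} and be shock-free away from a finite set. Define
\[
\cE(\lambda):=2\lambda^2\int_{\{|X|>\lambda\}}\rho\dd\xxi\qquad\text{for }\lambda>0 .
\]
\begin{enumerate}[\rm (i)]
\item The function $\cE$ is nondecreasing. Its limit $E\in[0,\infty]$ as $\lambda\to\infty$ satisfies
\begin{equation}\label{weighted}
\int_\Omega\rho X^2|\vv|^2\dd\xxi\le E\,\osc_\Omega\Be .
\end{equation}
\item If {\rm (A2)} holds and $\vv$ is of class $W^{1,1}$ in a neighborhood of $S$ in $\Omega$, then $E>0$.
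\item If {\rm (A3)} holds, then \eqref{law} holds for all $\lambda>0$, and $E=\int_{\Gi}X^2|j|\dd l<\infty$.
\end{enumerate}
\end{theorem}

If (A2) and (A3) both hold, then $S\subset\Gi$ by \eqref{shock}, so that (ii) applies and $0<E<\infty$. In that case $\omega\in L^{2,s}(\Omega)$ if and only if $s=\infty$.

\begin{corollary}\label{cor:low}
Let $(\rho,\vv)$ be any solution satisfying {\rm (A1)--(A2)}. Then either $\vv\notin W^{1,1}(\Omega)$, or
\[
\liminf_{\lambda\to\infty}\lambda^2\big|\{|\omega|>\lambda\}\big|>0 .
\]
In particular, the distributional gradient of $\vv$ is not in $L^{2,s}(\Omega)$ for any $s<\infty$, nor is it a function with $|\nabla\vv|^2/\log(2+|\nabla\vv|)\in L^1(\Omega)$.
\end{corollary}

The dichotomy follows from Lemma \ref{lem:BV}(i), Theorem \ref{main1}(i)--(ii), and \eqref{bounds}. The last sentence follows because both classes are contained in $L^1(\Omega)$, and $\int^\infty\lambda^{-2}\Phi'(\lambda)\dd\lambda=\infty$ for $\Phi(\lambda)=\lambda^2/\log(2+\lambda)$.

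The main ingredient of the theorem is the following rigorous form of \eqref{serre}. Let $\cF$ be the set of $f\in C^1(\R)$ such that $f'$ has compact support.

\begin{lemma}\label{lem:renorm}
Let $(\rho,\vv)$ be a shock-free solution in $U$, and let $f\in\cF$. Let $\Psi=\psi(\xxi)g(\rho,\vv)$, where $\psi$ is Lipschitz with compact support in $U$ and $g$ is smooth. Then
\begin{equation}\label{renorm}
\int_U\rho f(X)\,\vv\cdot\nabla\Psi\dd\xxi=\int_U\rho\big(2f(X)-Xf'(X)\big)\Psi\dd\xxi .
\end{equation}
\end{lemma}

\begin{proof}
The proof has four steps. In the first three we assume that $\psi$ is smooth and that $g=0$ for $|\vv|\le\delta$, with $\delta>0$ fixed.

\smallskip
{\bf 1.} \emph{A two-point identity.} Let $\tilde\xxi=\xxi+\eps\zz$, and let a tilde denote evaluation at $\tilde\xxi$. On functions of $(\xxi,\tilde\xxi)$, define $\cD_\eps=\vv\cdot\nabla_{\xxi}+\tilde\vv\cdot\nabla_{\tilde\xxi}$. On functions of $(\xxi,\zz)$, this operator and its formal limit are
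\[
\cD_\eps=\vv\cdot\nabla_{\xxi}+\frac{\tilde\vv-\vv}{\eps}\cdot\nabla_{\zz},\qquad
\cD_0=\vv\cdot\nabla_{\xxi}+\big((\zz\cdot\nabla)\vv\big)\cdot\nabla_{\zz}.
\]
Set
\[
F_\eps=\frac{\tilde\Be-\Be}{\eps}+\frac{\vv+\tilde\vv}{2}\cdot\zz,\qquad
R_\eps=\frac{\tilde h-h}{\eps}-\frac{\nabla h+\widetilde{\nabla h}}{2}\cdot\zz .
\]
By \eqref{pointwise} and $\cD_\eps\zz=(\tilde\vv-\vv)/\eps$,
\begin{equation}\label{kelvin}
\cD_\eps F_\eps=-\frac{|\tilde\vv|^2-|\vv|^2}{\eps}+\frac{|\tilde\vv|^2-|\vv|^2}{2\eps}-\frac{\vv+\tilde\vv+\nabla h+\widetilde{\nabla h}}{2}\cdot\zz=R_\eps-F_\eps .
\end{equation}
Since $h\in W^{1,1}$, we have $R_\eps\to0$ in $L^1_{\rm loc}(U\times\R^2)$.

Where $\vv\ne\mathbf 0$, introduce the linear coordinates
\[
y_1=\frac{\vv\cdot\zz}{|\vv|^2},\qquad y_2=-\rho\,\vv^\perp\cdot\zz,\qquad {\rm d}y_1{\rm d}y_2=\rho\dd\zz .
\]
By the approximate differentiability of $\Be$ and \eqref{pointwise}, $F_\eps\to(\nabla\Be+\vv)\cdot\zz=Xy_2$ locally in measure. Take $k,\ell\in C_c^\infty(\R)$ with $\int k=1$, and let
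\[
\phi(\xxi,\zz)=\Psi(\xxi)\,k(y_1)\,\ell(y_2).
\]
This is a smooth function of $(\xxi,\zz,\rho(\xxi),\vv(\xxi))$, with compact support in $(\xxi,\zz)$. For small $\eps$, apply \eqref{chain} to $H=f(F_\eps)\phi$ in the variable $\xxi$, multiply by $\tilde\rho$, and integrate in $\tilde\xxi$. Add the same identity with the roles of $\xxi$ and $\tilde\xxi$ exchanged. By \eqref{kelvin}, we obtain
\begin{equation}\label{doubled}
\iint\rho\tilde\rho\,\Big(f(F_\eps)(\cD_\eps\phi-4\phi)+f'(F_\eps)(R_\eps-F_\eps)\phi\Big)\dd\xxi\dd\zz=0 .
\end{equation}

\smallskip
{\bf 2.} \emph{The error term.} We claim that
\begin{equation}\label{error}
\limsup_{\eps\to0}\iint|\cD_\eps\phi-\cD_0\phi|\dd\xxi\dd\zz\le C\|k'\|_{L^1},
\end{equation}
with $C$ independent of $k$. For fixed $\zz$, the measure $\eps^{-1}(\tilde\vv-\vv)\dd\xxi$ is the average over $t\in(0,1)$ of the translates of $(D\vv)\zz$ by $-t\eps\zz$. The absolutely continuous part of $D\vv$ contributes $o(1)$ to \eqref{error}, by the continuity of translations in $L^1$. By Lemma \ref{lem:BV}(ii), the singular part contributes at most
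\[
\int_0^1\!\iint\big|\nabla_{\zz}\phi(\eeta-t\eps\zz,\zz)\cdot\bt(\eeta)\big|\,|\nn(\eeta)\cdot\zz|\dd\zz\dd|D^s\vv|(\eeta)\dd t ,
\]
where we use Borel representatives and
\[
\nabla_{\zz}\phi=\Psi\Big(k'(y_1)\ell(y_2)\frac{\vv}{|\vv|^2}-k(y_1)\ell'(y_2)\rho\vv^\perp\Big).
\]
For $|D^s\vv|$-a.e. $\eeta$ and each $t>0$, the map $\zz\mapsto(\rho,\vv)(\eeta-t\eps\zz)$ converges in $L^1_{\rm loc}$ to $(\rho,\vv^\pm)(\eeta)$ on the two half-planes bounded by $\nn^\perp$. For either limit state, $\vv$ is parallel to $\bt$. Hence $\vv^\perp\cdot\bt=0$ and $|\nn\cdot\zz|=|y_2|/(\rho|\vv|)$ whenever $\Psi\neq0$. The limit of the integral in $\zz$ is therefore at most $C\delta^{-2}\|k'\|_{L^1}\|y_2\ell\|_{L^1}$. Dominated convergence gives \eqref{error}.

The functions $f(t)$, $f'(t)$, and $tf'(t)$ are bounded and continuous. Thus \eqref{doubled} and \eqref{error} yield
\begin{equation}\label{limit}
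\Big|\iint\rho^2\Big(f(Xy_2)(\cD_0\phi-4\phi)-Xy_2f'(Xy_2)\phi\Big)\dd\xxi\dd\zz\Big|\le C\|k'\|_{L^1}.
\end{equation}

\smallskip
{\bf 3.} \emph{Integration in $\zz$.} For every $2\times2$ matrix $A$ we have $(A\vv)^\perp\cdot\zz+\vv^\perp\cdot A\zz=({\rm tr}\,A)\,\vv^\perp\cdot\zz$. With $A=\nabla\vv$ and the mass equation, this gives $\cD_0y_2=-2y_2$. The function $\cD_0y_1$ is linear in $\zz$, and it vanishes at $\zz=\vv$, where it equals $\vv\cdot\nabla(\vv\cdot\vv/|\vv|^2)$. Hence $\cD_0y_1=a(\xxi)y_2$, with $|a|\le C_\delta|\nabla\vv|$ where $|\vv|\ge\delta$. It follows that
\[
\cD_0\phi=k\ell\,\vv\cdot\nabla\Psi+a\,y_2k'\ell\,\Psi-2y_2k\ell'\,\Psi .
\]
Change variables from $\zz$ to $(y_1,y_2)$ in \eqref{limit}. The term containing $a$ disappears because $\int k'=0$. After an integration by parts in $y=y_2$, the integral in \eqref{limit} becomes
\[
\int\ell(y)\int_U\rho\Big(f(Xy)\,\vv\cdot\nabla\Psi+\big(Xyf'(Xy)-2f(Xy)\big)\Psi\Big)\dd\xxi\dd y .
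\]
This does not depend on $k$, and $\|k'\|_{L^1}$ can be made arbitrarily small while $\int k=1$. So it vanishes for every $\ell$. The inner integral is continuous in $y$, and its value at $y=1$ gives \eqref{renorm}.

\smallskip
{\bf 4.} \emph{General $\Psi$.} Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Apply the above to $\Psi\chi(|\vv|/\delta)$. We have
\[
|\vv\cdot\nabla\chi(|\vv|/\delta)|\le C|\nabla\vv|\,\mathbf{1}_{\{\delta\le|\vv|\le2\delta\}}\to0\quad\text{in }L^1\text{ as }\delta\to0,
\]
and $\vv\ne\mathbf 0$ a.e. This removes the restriction on $g$. Lipschitz $\psi$ are obtained by mollification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We proceed in four steps.

\smallskip
{\bf 1.} \emph{The boundary.} Cover $\partial\Omega$ by finitely many rectangles in which, in rotated coordinates, $\Omega=\{d_i>0\}$ with $d_i=x_2-g_i(x_1)$ and $g_i$ Lipschitz. Let $\{\chi_i\}_{i\ge0}$ be a corresponding partition of unity on $\overline\Omega$, with $\chi_0\in C_c^\infty(\Omega)$. Let $\Sigma$ be the exceptional set, let $\eta(t)=\min\{1,(t-1)_+\}$, and put
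\[
\psi=\eta\Big(\frac{\dist(\xxi,\Sigma)}{r}\Big)\Big(\chi_0+\sum_{i\ge1}\chi_i\,\eta\Big(\frac{d_i}{\delta}\Big)\Big).
\]
In this proof, $\lim$ means that first $\delta\to0$ and then $r\to0$.

The gradient of the first factor has $L^1$ norm $O(r)$. The terms containing $\nabla\chi_i$ tend to zero in $L^1$, because $\sum_{i\ge0}\nabla\chi_i=0$. The remaining terms of $\rho\vv\cdot\nabla\psi$ are nonnegative multiples of
\[
\delta^{-1}\mathbf{1}_{\{\delta<d_i<2\delta\}}\,\rho\vv\cdot\nabla d_i .
\]
By the trace theorem in $BV$, replacing $\rho\vv\cdot\nabla d_i$ by its trace $-j\sqrt{1+(g_i')^2}\ge0$ causes an error that tends to zero in $L^1$. Therefore the negative part satisfies
\begin{equation}\label{negpart}
\lim\int_\Omega\rho\,(\vv\cdot\nabla\psi)_-\dd\xxi=0 .
\end{equation}
By Lemma \ref{lem:renorm}, for $f\in\cF$,
\begin{equation}\label{L}
L(f):=\int_\Omega\rho\big(2f(X)-Xf'(X)\big)\dd\xxi=\lim\int_\Omega\rho f(X)\,\vv\cdot\nabla\psi\dd\xxi .
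\end{equation}
Hence $L(f)\ge0$ whenever $f\ge0$. Under (A3), $j=0$ on $\Ge$, while $X$ is bounded near $\Gi$ and continuous at all but finitely many of its points. In that case the same computation gives
\begin{equation}\label{Lexact}
L(f)=\int_{\Gi}f(X)|j|\dd l .
\end{equation}

\smallskip
{\bf 2.} \emph{Monotonicity and the exact formula.} Let $\vartheta$ be continuous and nondecreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[1+\eps,\infty)$. Define
\[
f_\lambda(t)=2t^2\int_{|t|/\lambda}^\infty\vartheta(s)s^{-3}\dd s .
\]
Then $f_\lambda\in\cF$, $f_\lambda\ge0$, $f_\lambda$ is nondecreasing in $\lambda$, and $2f_\lambda-tf_\lambda'=2\lambda^2\vartheta(|t|/\lambda)$. As $\eps\to0$, we have $f_\lambda\to\min\{t^2,\lambda^2\}$ boundedly and $L(f_\lambda)\to\cE(\lambda)$. Since $L$ is linear and positive, $\cE$ is nondecreasing. Under (A3), \eqref{Lexact} gives $\cE(\lambda)=\int_{\Gi}\min\{X^2,\lambda^2\}|j|\dd l$, which proves (iii).

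\smallskip
{\bf 3.} \emph{The weighted estimate.} Let $\Be_0=\Be-\operatorname{ess\,inf}\Be$, and use \eqref{renorm} with $f=f_\lambda$ and $\Psi=\psi\Be_0$. Its right-hand side is nonnegative, and $\vv\cdot\nabla\Be_0=-|\vv|^2$. Hence
\[
\int_\Omega\rho f_\lambda(X)|\vv|^2\psi\dd\xxi\le\osc_\Omega\Be\int_\Omega\rho f_\lambda(X)\,(\vv\cdot\nabla\psi)_+\dd\xxi .
\]
By \eqref{negpart} and \eqref{L}, the last integral tends to $L(f_\lambda)$. Letting $\eps\to0$ and then $\lambda\to\infty$ gives \eqref{weighted}.

\smallskip
{\bf 4.} \emph{Positivity.} Assume the hypotheses of (ii), and suppose that $E=0$. By monotonicity, $\omega=0$ a.e. Let $\Be^-=\frac12|\vv^-|^2+h(\rho^-)$, so that $\nabla\Be^-=-\vv^-$. Near $S$, \eqref{pointwise} gives
\[
\nabla(\Be-\Be^-)=\vv^--\vv\in W^{1,1}.
\]
The derivative along $S$ of the trace of $\Be-\Be^-$ is therefore $(\vv^--\vv^+)\cdot\ttau$, which vanishes by \eqref{shock}. By \eqref{jumpB}, $b(\rho^+)$ is constant on $S$, and so is $\rho^+$. By \eqref{shock} again, the continuous function $\vv^-\cdot\nnu$ has constant square on $S$, and is thus constant. This contradicts (A2).
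\end{proof}

\section{Optimal Regularity and Continuity of the Velocity}\label{sec:cont}

We now show that, for subsonic flow, the singularity is no stronger than the one found in \S\ref{sec:low}.

\begin{theorem}[Second Main Theorem]\label{main2}
Let $(\rho,\vv)$ satisfy {\rm (A1)}, {\rm (A3)}, and {\rm (A4)}. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $\vv\in W^{1,1}$ away from a finite set;
\item $\vv\in BV$ away from a finite set, and $\curl\vv\in L^1(\Omega)$;
\item $(\rho,\vv)$ is continuous on $\overline\Omega$ except at finitely many points, and $\curl\vv\in L^s(\Omega)$ for some $s>1$.
\end{enumerate}
Then:
\begin{enumerate}[\rm (i)]
\item $\vv\in W^{1,q}(\Omega)$ for all $q<2$, and $\nabla\vv\in L^{2,\infty}(\Omega)$;
\item $|\vv||\nabla\vv|\in L^2(\Omega)$, and $\rho,\Be\in H^1(\Omega)$;
\item $\vv\in C(\overline\Omega)$, and $\vv=\mathbf 0$ at the corners of $\Ge$.
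\end{enumerate}
If also {\rm (A2)} holds, then the stagnation set $Z=\{\vv=\mathbf 0\}\subset\overline\Omega$ is nonempty. For all $r>0$ and $s<\infty$, we then have $\nabla\vv\in L^2(\Omega\setminus\Nb_r(Z))$ and $\omega\notin L^{2,s}(\Omega\cap\Nb_r(Z))$.
\end{theorem}

\begin{corollary}\label{cor:serre}
Let {\rm (A1)--(A4)} hold. If $\vv\in BV$ away from a finite set, or if $(\rho,\vv)$ is continuous on $\overline\Omega$ except at finitely many points, then $\curl\vv\notin L^{2,s}(\Omega)$ for every $s<\infty$.
\end{corollary}

Indeed, otherwise (b) or (c) would hold, contrary to the last assertion of the theorem.

\begin{proof}[Proof of Theorem \ref{main2}]
The proof has seven steps. All conclusions (i)--(iii) are clear in $\Nb_{\sigma_0}(\Gi)$, so we work on the compact set $\Omega'=\overline\Omega\setminus\Nb_{\sigma_0}(\Gi)$.

\smallskip
{\bf 1.} \emph{Reflection and reduction to} (a). Enlarge the exceptional set $\Sigma$ so that it is nonempty and contains the corners of $\Ge$. Call a disk centered in $\overline\Omega$ \emph{good} if its closure avoids $\Sigma\cup\Nb_{\sigma_0/2}(\Gi)$, and if it either lies in $\Omega$ or meets $\Omega$ in its intersection with a half-plane bounded by $\Ge$. There is $c_0\in(0,1)$ such that the disk with center $\xxi$ and radius $c_0\dist(\xxi,\Sigma)$ is good for every $\xxi\in\Omega'\setminus\Sigma$.

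As in \cite{CFX}, we extend the solution to a good disk by reflection: $\rho$ and the tangential component of $\vv$ are extended evenly, and the normal component oddly. Since $\vv\cdot\nnu=0$ on the wall, this preserves continuity and $W^{1,1}$ regularity. In either case the extension is a solution whose curl has no singular part on the wall. By (A4), $|\vv|\le\kappa c$ in all good disks, with a single $\kappa<1$.

Now (b) implies (a) by Lemma \ref{lem:BV}(i)--(ii), and (c) implies (a) by Lemma \ref{lem:cont}. So assume (a). Then the solution is shock-free away from $\Sigma$, and Theorem \ref{main1} gives
\begin{equation}\label{input}
\omega\in L^{2,\infty}(\Omega),\qquad \omega\vv\in L^2(\Omega).
\end{equation}
Below, constants may depend on $\Omega$, $\gamma$, $C_0$, $\kappa$, and the norms in \eqref{input}.

\smallskip
{\bf 2.} \emph{Beltrami inequalities.} Let $w=v_1-iv_2$ and $M=|\vv|/c$. With $\partial$ and $\bar\partial$ the Wirtinger derivatives, we have a.e.
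\[
2\bar\partial w=\divg\vv-i\omega,\qquad \vv\cdot\big((\vv\cdot\nabla)\vv\big)=\tfrac12|\vv|^2\divg\vv+\operatorname{Re}(\bar w^2\partial w).
\]
The mass equation and \eqref{pointwise} give $c^2(\divg\vv+2)=\vv\cdot((\vv\cdot\nabla)\vv)+|\vv|^2$. Hence
\[
\Big(1-\frac{M^2}{2}\Big)(\divg\vv+2)=c^{-2}\operatorname{Re}(\bar w^2\partial w).
\]
With $k=\kappa^2/(2-\kappa^2)<1$, it follows that in every good disk
\begin{equation}\label{beltrami}
|\bar\partial w|\le k|\partial w|+1+|\omega|,\qquad |\bar\partial(w^2)|\le k|\partial(w^2)|+2C_0+|\omega\vv| .
\end{equation}
Fix $q\in(\frac53,2)$ so close to $2$ that Lemmas \ref{lem:beltrami} and \ref{lem:meyers} apply, and let $q'$ be the conjugate exponent. By \eqref{input} and Lemma \ref{lem:meyers}, $\vv\in W^{1,q}_{\rm loc}$ in every good disk.

\smallskip
{\bf 3.} \emph{Proof of} (i). Choose a Whitney family of good disks $B^i$, of radii $r_i=c_0\dist(\text{center},\Sigma)$. They have bounded overlap, the concentric disks $\frac12B^i$ cover $\Omega'\setminus\Sigma$, and the number of radii in any dyadic interval is bounded.

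Let $\lambda\ge1$. Apply Lemma \ref{lem:beltrami} to $w$, with $a=0$, $g_1=|\omega|\mathbf 1_{\{|\omega|>\lambda\}}$, and $g_2=1+|\omega|\mathbf 1_{\{|\omega|\le\lambda\}}$. Chebyshev's inequality gives
\[
\big|\{|\nabla\vv|>\lambda\}\cap\tfrac12B^i\big|\le C\lambda^{-q}\int_{B^i\cap\Omega}g_1^q\dd\xxi+C\lambda^{-q'}\Big(\int_{B^i\cap\Omega}g_2^{q'}\dd\xxi+r_i^{2-q'}\Big).
\]
By \eqref{input}, $\int_\Omega g_1^q\le C\lambda^{q-2}$ and $\int_\Omega g_2^{q'}\le C\lambda^{q'-2}$. Also $\sum_{r_i\ge1/\lambda}r_i^{2-q'}\le C\lambda^{q'-2}$. So the disks with $r_i\ge1/\lambda$ contribute at most $C\lambda^{-2}$ in total. The other disks lie in $\Nb_{C/\lambda}(\Sigma)$, whose area is at most $C\lambda^{-2}$. Thus $\nabla\vv\in L^{2,\infty}(\Omega)$.

Points are removable for bounded Sobolev functions, so (i) follows. From now on we may use good disks around every point of $\Omega'$ that is not a corner.

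\smallskip
{\bf 4.} \emph{Proof of} (ii). Define
\[
G=1+|\vv||\nabla\vv|,\qquad \VV=|\vv|\vv .
\]
Then $|\nabla\VV|+|\omega\vv|\le CG$, and $1+|\nabla(w^2)|$ is comparable to $G$. By \eqref{input}, \eqref{beltrami}, and Lemma \ref{lem:beltrami} applied to $w^2$ with $g_1=|\omega\vv|$, we have $G\in L^2_{\rm loc}$ in every good disk.

Let $P\in\Omega'$ be a corner. Take $\zeta\in C_c^\infty(B_R(P)\setminus\{P\})$ with $0\le\zeta\le1$ and $R$ small, and let $W=\zeta w^2\in H^1(\Omega)$. On each of the two walls, $W$ takes values in a fixed real line through the origin. By Stokes' theorem and approximation,
\[
\int_\Omega\big(|\partial W|^2-|\bar\partial W|^2\big)\dd\xxi=\int_\Omega\det\nabla W\dd\xxi=0 .
\]
Together with \eqref{beltrami}, this gives $\|\nabla W\|_{L^2}\le C(1+\|\nabla\zeta\|_{L^2})$. We can let $\zeta\to1$ on $B_{R/2}(P)\setminus\{P\}$ while keeping $\|\nabla\zeta\|_{L^2}$ bounded. Hence $G\in L^2(\Omega)$, and (ii) follows from \eqref{pointwise}.

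\smallskip
{\bf 5.} \emph{Decay away from stagnation.} Let $B_r$ be a disk contained in a good disk, let $\VV_r$ be the mean of $\VV$ over $B_r$, and for concentric disks set
\[
I(r)=r^{q-2}\int_{B_r}G^q\dd\xxi .
\]
We claim that for each $\sigma>0$ there are $\delta\in(0,\frac12)$ and $\eps>0$ such that
\begin{equation}\label{decay}
|\VV_r|\ge\sigma\ \text{ and }\ \|G\|_{L^2(B_r)}\le\eps\qquad\Longrightarrow\qquad I(\delta^3r)\le\tfrac12I(r).
\end{equation}
Place the origin at the center, rotate so that $\VV_r=(|\VV_r|,0)$, and write $J=\int_{B_r}G^q\dd\xxi$. Constants $C_\sigma$ may depend on $\sigma$, but not on $\delta$ or $\eps\le1$.

\smallskip
{\bf 5.1.} Let $T=\{\xxi\in B_r:|\VV-\VV_r|>|\VV_r|/4\}$. On $B_r\setminus T$ we have $v_1\ge|\vv|/2$ and $|\vv|^2\ge\sigma/2$. The Sobolev--Poincar\'e inequality, with exponent $2q/(2-q)$, gives
\[
|T|^{1-\frac q2}\le C_\sigma J .
\]
Since $X\in L^{2,\infty}$ and $2q-2<2$, we have $\int_T|X|^{2q-2}\le C|T|^{2-q}$. Therefore
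\begin{equation}\label{bad}
\int_T|X|^q|\vv|\dd\xxi\le\|X\vv\|_{L^2(B_r)}\Big(\int_T|X|^{2q-2}\dd\xxi\Big)^{\frac12}\le C_\sigma\eps J .
\end{equation}
On $B_r\setminus T$ we have $|X|^q|\vv|\le C_\sigma G^q$. Thus
\begin{equation}\label{all}
\int_{B_r}|X|^q|\vv|\dd\xxi\le C_\sigma J .
\end{equation}

\smallskip
{\bf 5.2.} Approximate $|t|^q$ by functions $f_n\in\cF$ with $|f_n|+|tf_n'|\le C|t|^q$. Since $X\in L^q$, Lemma \ref{lem:renorm} gives
\[
\int\rho|X|^q\,\vv\cdot\nabla\psi\dd\xxi=(2-q)\int\rho|X|^q\psi\dd\xxi\ge0
\]
for Lipschitz $\psi\ge0$ with compact support in $B_r$. Take
\[
\psi=\zeta(\xxi)\min\{2\delta r,(\delta r-\xi_1)_+\},
\]
where $\zeta\in C_c^\infty(B_r)$, $0\le\zeta\le1$, $\zeta=1$ on $B_{r/2}$, and $|\nabla\zeta|\le C/r$. Then
\[
\int_{\{|\xi_1|<\delta r\}}\rho|X|^qv_1\zeta\dd\xxi\le C\delta\int_{B_r}|X|^q|\vv|\dd\xxi .
\]
Now $v_1\ge\frac12|\vv|-\frac32|\vv|\mathbf 1_T$ in $B_r$, and $|\omega\vv|^q\le C|X|^q|\vv|$. By \eqref{bad} and \eqref{all}, we obtain
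\begin{equation}\label{strip}
\int_{B_{\delta r}}|\omega\vv|^q\dd\xxi\le C_\sigma(\delta+\eps)J .
\end{equation}

\smallskip
{\bf 5.3.} Apply Lemma \ref{lem:beltrami} to $w^2$ in $B_{\delta r}$, with $g_1=|\omega\vv|$, $g_2=2C_0$, and $a$ the mean of $w^2$. Since $q'\le2q/(2-q)$ and $G\ge1$, the Sobolev--Poincar\'e inequality gives
\[
\|F_2\|_{L^{q'}}\le C(\delta r)^{\frac2{q'}-\frac2q}J^{\frac1q}.
\]
By H\"older's inequality and $q/q'=q-1$, we get $\int_{B_{\delta^3r}}F_2^q\le C\delta^{4(2-q)}J$. Also $|B_{\delta^3r}|\le\delta^6J$, and $\|F_1\|_{L^q}^q$ is controlled by \eqref{strip}. Multiplying by $(\delta^3r)^{q-2}$, we find
\[
I(\delta^3r)\le\big(C_\sigma\delta^{3q-5}+C_\sigma\eps\,\delta^{3q-6}+C\delta^{2-q}\big)I(r).
\]
As $\frac53<q<2$, choosing first $\delta$ and then $\eps$ small proves \eqref{decay}.

\smallskip
{\bf 6.} \emph{A pointwise estimate.} We show that, for each $\sigma>0$, there is $\eps>0$ such that
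\begin{equation}\label{point}
\|G\|_{L^2(B_r(\xxi))}\le\eps\qquad\Longrightarrow\qquad|\VV(\xxi)-\VV_r|\le6\sigma,
\end{equation}
whenever $\xxi$ is a Lebesgue point of $\VV$ and $B_r(\xxi)$ lies in a good disk.

Let $\VV^n$ and $I_n$ be the mean and the value of $I$ at radius $\delta^{3n}r$. The Poincar\'e and H\"older inequalities give
\[
|\VV^{n+1}-\VV^n|\le C_\sigma I_n^{1/q},\qquad I_n^{1/q}\le C\eps .
\]
Take $\eps$ as in \eqref{decay}, and so small that $C_\sigma C\eps\sum_{i\ge0}2^{-i/q}\le\sigma$. If $|\VV^n|\ge2\sigma$ for some $n$, then \eqref{decay} and induction give $I_m\le2^{n-m}I_n$ and $|\VV^m-\VV^n|\le\sigma$ for all $m\ge n$. Hence $|\VV(\xxi)-\VV^n|\le\sigma$.

If $|\VV^0|\ge2\sigma$, this proves \eqref{point}. Otherwise there are two cases. Either $|\VV^n|<2\sigma$ for all $n$, or the first $n$ with $|\VV^n|\ge2\sigma$ has $|\VV^n|\le3\sigma$. In both cases $|\VV(\xxi)|\le4\sigma$, and \eqref{point} follows.

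\smallskip
{\bf 7.} \emph{Conclusion.} Since $G\in L^2$, the norm $\|G\|_{L^2(B_r(\xxi))}$ tends to zero with $r$, locally uniformly in $\xxi$. By \eqref{point}, the continuous functions $\xxi\mapsto\VV_r(\xxi)$ converge to $\VV$ in $L^\infty_{\rm loc}$ in every good disk. So $\VV$ has a representative that is continuous off the corners.

Let $P$ be a corner, let $\xxi$ be near $P$, and put $d=|\xxi-P|$ and $r=c_0d$. The normals to the two walls are linearly independent, and $\VV\cdot\nnu=0$ on both walls. The Poincar\'e inequality in the sector $\Omega_d=\Omega\cap B_{2d}(P)$ therefore gives $\|\VV\|_{L^2(\Omega_d)}\le Cd\|\nabla\VV\|_{L^2(\Omega_d)}$. Hence
\[
|\VV_r(\xxi)|+\|G\|_{L^2(B_r(\xxi))}\le C\|G\|_{L^2(\Omega_d)}\to0\qquad\text{as }d\to0 .
\]
By \eqref{point}, $\VV(\xxi)\to\mathbf 0$ as $\xxi\to P$. Since $\vv\mapsto|\vv|\vv$ is a homeomorphism of $\R^2$, this proves (iii).

Finally, (ii) and (iii) show that $\nabla\vv$ is square integrable outside any neighborhood of $Z$. Under (A2) we have $E>0$, so $\omega\notin L^{2,s}(\Omega)$ for $s<\infty$. Moreover $\lambda^2|\{|\omega|>\lambda\}\setminus\Nb_r(Z)|\to0$ as $\lambda\to\infty$. The last assertions of the theorem follow.
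\end{proof}

\section{Applications to Transonic Shock Problems}\label{sec:appl}

\subsection{Reflection, diffraction, and four-shock problems}
Let $(\rho,\vv)$ be a solution of admissible structure in the sense of \cite[Definition 3.1]{CFX}, and let \eqref{bounds} hold in $\Omega$. We take for $\Gi$ the closure of the set so denoted there.

The slip condition on the walls and the condition $\vv\cdot\nnu\le0$ on $\Gi$ give (A1). That definition also provides a point on a $C^2$ shock, with constant upstream state, at which the curvature $\varkappa$ and $\vv\cdot\ttau$ are both nonzero. Along the shock,
\[
\frac{\rm d}{{\rm d}l}(\vv^-\cdot\nnu)=\pm\varkappa\,\vv^-\cdot\ttau=\pm\varkappa\,\vv\cdot\ttau ,
\]
so (A2) holds near that point. Thus Corollary \ref{cor:low} contains \cite[Theorem 3.2]{CFX}, without its hypotheses (i) (regularity near $\Gi$) and (iii) (subsonicity on the shock). If hypothesis (i) is retained, then (A3) holds as well.

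In \cite[\S4]{CFX}, these structural conditions are verified for four classes of problems. We therefore obtain the following result.

\begin{theorem}
Let $(\rho,\vv)$ be a regular shock reflection solution (symmetric or not), a Prandtl--Meyer reflection solution, a Lighthill diffraction solution, or a four-shock Riemann solution, satisfying the hypotheses of the corresponding theorem in \cite[\S4]{CFX}.
\begin{enumerate}[\rm (i)]
\item The gradient of $\vv$ is not in $L^{2,s}(\Omega)$ for any $s<\infty$.
\item If $\vv\in W^{1,1}(\Omega)$, or if $\vv\in BV(\Omega)$ and {\rm (A4)} holds, then \eqref{law} holds, and $\omega\in L^{2,s}(\Omega)$ if and only if $s=\infty$.
\item If {\rm (A4)} holds and $\vv\in W^{1,1}$ away from a finite set, then $\vv\in C(\overline\Omega)$, $\nabla\vv\in L^{2,\infty}(\Omega)$, and $\rho\in H^1(\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{An explicit vortical singularity}
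The following swirling flow around an expanding circular piston shows that the case $0<E<\infty$ of Theorem \ref{main1}(i) occurs. In polar coordinates, let $(\rho,v_r)(r)$ solve
\[
(r\rho v_r)'=-2r\rho,\qquad v_rv_r'+\frac{c^2}{\rho}\rho'=-v_r-\frac{\rho v_r}{r^2},\qquad (\rho,v_r)(1)=(1,0).
\]
As a linear system for $(v_r',\rho')$, this has determinant $r(c^2-v_r^2)$. So there is an analytic subsonic solution on $[1,R]$ for $R$ close to $1$. Put $m=-r\rho v_r$, so that $m(1)=0$ and $m'=2r\rho$, and let $v_\theta=\sqrt m/r$. Then
\[
\frac{v_\theta^2}{r}=-\frac{\rho v_r}{r^2},\qquad v_r(rv_\theta)'+rv_\theta=0 .
\]
Hence $(\rho,\vv)$ solves \eqref{euler} in $\Omega=\{1<r<R\}$ and satisfies (A1). We compute $X=m^{-1/2}$, and thus $\cE(\lambda)=2\pi$ for all large $\lambda$.

Here the density is analytic, the gradient of the velocity is in $L^{2,\infty}$ but not in $L^2$, and the velocity is H\"older continuous with exponent exactly $\frac12$. This flow has a curved wall and no shock, so it does not solve a Riemann problem.

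\appendix
\section{Elliptic Estimates}\label{app}

The first lemma is a standard consequence of the theory in \cite{AIM}. The second follows the method of Meyers \cite{Me}. We write $\Delta_{\ee}g=g(\cdot+\ee)-g$.

\begin{lemma}\label{lem:beltrami}
Given $k<1$, the following holds for all $q<2$ close to $2$. Let $u\in W^{1,q}_{\rm loc}(B_r;\mathbb C)$ be bounded, and suppose that
\[
|\bar\partial u|\le k|\partial u|+g_1+g_2,\qquad 0\le g_1\in L^q(B_r),\quad 0\le g_2\in L^{q'}(B_r).
\]
Then, for each $a\in\mathbb C$, we have $|\nabla u|\le F_1+F_2$ in $B_{r/2}$, where $F_1,F_2\ge0$ and
\[
\|F_1\|_{L^s}\le C\|g_1\|_{L^s(B_r)}\ \ (s=q,2),\qquad
\|F_2\|_{L^{q'}}\le C\big(\|g_2\|_{L^{q'}(B_r)}+r^{-1}\|u-a\|_{L^{q'}(B_r)}\big).
\]
The constant depends only on $k$ and $q$.
\end{lemma}

\begin{proof}
Write $\bar\partial u=\mu\,\partial u+\hat g_1+\hat g_2$, with $|\mu|\le k$ and $|\hat g_i|\le g_i$. Let $\zeta\in C_c^\infty(B_r)$ equal $1$ on $B_{r/2}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/r$, and put $W=\zeta(u-a)$. The Beurling transform $\mathsf S$ satisfies $\mathsf S\bar\partial W=\partial W$, so
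\[
(I-\mu\mathsf S)\bar\partial W=\zeta\hat g_1+\big(\zeta\hat g_2+(u-a)(\bar\partial\zeta-\mu\,\partial\zeta)\big).
\]
The operator $\mathsf S$ is an isometry of $L^2$ and is bounded on $L^s$ for $1<s<\infty$. By the Riesz--Thorin theorem, $k\|\mathsf S\|_{L^s\to L^s}<1$ for $s\in[q,q']$ if $q$ is close to $2$. Hence the same Neumann series inverts $I-\mu\mathsf S$ on all these spaces. Applying it to the two terms on the right gives the result.
\end{proof}

\begin{lemma}\label{lem:meyers}
Given $\kappa<1$, $\gamma$, and $C_0$, the following holds for all $q<2$ close to $2$. If $(\rho,\vv)\in W^{1,1}(B_R)$ is a solution with $|\vv|\le\kappa c$ and $\omega\in L^q(B_R)$, then $\vv\in W^{1,q}_{\rm loc}(B_R)$.
\end{lemma}

\begin{proof}
The pair $(\Be,\vv)$ takes values in a compact convex set of the form
\[
\big\{0<\Be_-\le\Be\le\Be_+,\ \ |\vv|^2\le\kappa^2(\gamma-1)(\Be-\tfrac12|\vv|^2)\big\}.
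\]
On this set, $\rho\vv$ is a smooth function of $(\Be,\vv)$. Its derivative in $\vv$ is $\rho(I-c^{-2}\vv\otimes\vv)$, which is symmetric and uniformly positive definite. Therefore
\[
\Delta_{\ee}(\rho\vv)=A\,\Delta_{\ee}\vv+\mathbf b\,\Delta_{\ee}\Be,
\]
where $\mathbf b$ is bounded and $|I-tA|\le k_1$ for some constants $t>0$ and $k_1<1$. Also $\Be\in W^{1,q}$ by \eqref{pointwise}.

Fix $\zeta\in C_c^\infty(B_R)$, and let $Y=\zeta\Delta_{\ee}\vv$ with $\ee$ small. For $\varphi\in C_c^\infty(\R^2)$, subtract from $\varphi$ its value at the center of $B_R$ and call the result $\varphi_0$. Since $q'>2$, we have $\|\varphi_0\|_{L^\infty(B_R)}\le C\|\nabla\varphi\|_{L^{q'}}$. Integration by parts gives
\begin{align*}
\int AY\cdot\nabla\varphi&=\int\varphi_0\big(2\zeta\Delta_{\ee}\rho-\Delta_{\ee}(\rho\vv)\cdot\nabla\zeta\big)-\int\zeta\,\Delta_{\ee}\Be\ \mathbf b\cdot\nabla\varphi,\\
\int Y\cdot\nabla^\perp\varphi&=-\int\omega\,\Delta_{-\ee}(\zeta\varphi_0)-\int\varphi_0\,\nabla^\perp\zeta\cdot\Delta_{\ee}\vv .
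\end{align*}
Both are bounded by $C|\ee|\,\|\nabla\varphi\|_{L^{q'}}$. Let $\mathsf Q$ be the projection onto gradient fields in $\R^2$. By duality,
\[
\|\mathsf Q(AY)\|_{L^q}+\|(I-\mathsf Q)Y\|_{L^q}\le C|\ee| .
\]
Now
\[
Y=(I-\mathsf Q)Y+t\,\mathsf Q(AY)+\mathsf Q\big((I-tA)Y\big),
\]
and $k_1\|\mathsf Q\|_{L^q\to L^q}<1$ for $q$ close to $2$, by the Riesz--Thorin theorem. As $Y$ is bounded with compact support, the last term can be absorbed. Thus $\|Y\|_{L^q}\le C|\ee|$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(\rho,\vv)$ be a continuous solution in $B_R$ with $|\vv|<c$ and $\curl\vv\in L^s(B_R)$, $1<s<\infty$. Then $(\rho,\vv)\in W^{1,s}_{\rm loc}(B_R)$.
\end{lemma}

\begin{proof}
With $\mathbf y=(\rho,\vv)$, write \eqref{euler} and the definition of $\curl\vv$ as four equations
\[
\textstyle\sum_i\partial_i\mathbf F^i(\mathbf y)=\mathbf g\in L^s .
\]
Fix a point $\xxi_0$, and let $A^i=D\mathbf F^i(\mathbf y(\xxi_0))$. For a unit vector $\nn$, an element $(\alpha,\ba)$ of the kernel of $\sum n_iA^i$ satisfies \eqref{symbol} and $\ba\cdot\nn^\perp=0$. It is zero because $|\vv|<c$. So the symbol is injective, and Mikhlin's theorem gives
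\[
\|Y\|_{L^s}\le C\big\|\textstyle\sum_i\partial_i(A^iY)\big\|_{W^{-1,s}}+C\|Y\|_{W^{-1,s}}\qquad\text{for }Y\in L^s(\R^2).
\]
Take $Y=\zeta\Delta_{\ee}\mathbf y$, with $\zeta$ a cutoff function near $\xxi_0$. By continuity,
\[
|\zeta\Delta_{\ee}\mathbf F^i(\mathbf y)-A^iY|\le\eta|Y|,
\]
where $\eta$ is as small as we wish if $\ee$ and the support of $\zeta$ are small. Both $Y$ and
\[
\textstyle\sum_i\partial_i\big(\zeta\Delta_{\ee}\mathbf F^i(\mathbf y)\big)=\zeta\Delta_{\ee}\mathbf g+\sum_i\partial_i\zeta\,\Delta_{\ee}\mathbf F^i(\mathbf y)
\]
have $W^{-1,s}$ norm at most $C|\ee|$. Hence $\|Y\|_{L^s}\le C\eta\|Y\|_{L^s}+C|\ee|$, and the lemma follows.
\end{proof}

\end{document}
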